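# Sharp Bound on the Condensed Monopole Charge in (3+1)d from the Lens-Space Twisted Partition Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayashi and Tanizaki showed that, in a gapped (3+1)d phase with $\mathbb Z_N$ 1-form symmetry, center-vortex condensation implies monopole condensation at some charge $q$, as measured by the twisted partition function on $L(qN;1)\times S^1$. We determine which charges suffice. We first derive an exact formula for this partition function, valid for all $q$ in every unitary oriented topological field theory with a unique vacuum. We then prove that at $q=N^j$ the normalized partition function becomes independent of $j$, beyond an explicit threshold. Its value is positive exactly when center vortices condense in the weak sense, and equals one exactly when the symmetry is unbroken. In a confining phase, monopoles condense in the weak sense at a charge that divides a power of $N$ and does not exceed the number of deconfined lines. This bound is attained. The proofs use neither remote detectability nor the classification of topological orders.

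## 1 Introduction

Quark confinement has two long-standing magnetic explanations: a dual superconductor of monopoles [2], and a vacuum filled with center vortices [3]. The two are linked. In $\mathbb Z_N$ lattice gauge theory, suppressing the monopoles while keeping the vortices can produce a Coulomb phase instead of confinement [4, 5].

Hayashi and Tanizaki [1] expressed this link through partition functions twisted by the 1-form symmetry $\mathbb Z_N^{[1]}$ [6]. They diagnose center vortices on $T^4$, and monopoles of charge $q$ on $L(qN;1)\times S^1$. Each criterion has a weak and a strong version. For gapped phases they obtained two results. First, weak vortex condensation is equivalent to weak monopole condensation for some $q$. Second, strong vortex condensation implies unbroken symmetry, which is equivalent to strong monopole condensation for some $q$. The second result assumes remote detectability and uses the classification of (3+1)d topological orders [7–9]. Anber [10] has since studied the same lens-space trace in Yang–Mills and super Yang–Mills theory.

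These results do not settle which monopole condenses. The first proof in [1] shows that a finite sum of exponentials in $q$ is not identically zero. One can extract from it that $q$ is at most the dimension of a twisted Hilbert space on $T^3$, with no control of its prime factors. The explicit charge used in the second proof is too small in general (Sec. 3.1).

Call a positive integer *$N$-primary* if it divides a power of $N$. Let $k$ be the number of deconfined lines and $D$ the ground-state degeneracy on $T^3$. We prove the following.

1. For every $q$, the lens-space twisted partition function is an explicit sum of at most $k$ roots of unity (Claim 1).
2. Any one charge $q=N^j$ with $j\ge\max(1,\log_2D)$ realizes both equivalences of [1] (Claim 2).
3. In a confining phase, weak monopole condensation occurs at an $N$-primary charge $q\le k$. This is sharp for every $N$ and every $N$-primary $k$ (Claim 3).

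In the extremal examples, the bound extracted from [1] is $k^3$. We also give a counterexample to the expectation, stated in [1], that lens spaces detect all symmetry fractionalization.

Our main tool is a graded algebra formed by the Hilbert spaces of all circle bundles over $S^2$. Its degree-zero part is the fusion algebra studied by Reutter [11], and we analyze it as one analyzes unitary 2d theories [12]. Its idempotents label the sectors of the circle reduction used in [7]. The power-sum argument in Claim 3 is the classical Fejér-kernel method [13].

## 2 Center-vortex and monopole condensation in unitary TQFTs

### 2.1 Gapped phases and the condensation criteria

As in [1], we identify infinite-volume ratios of partition functions with those of the low-energy topological quantum field theory (TQFT). Fix $N\ge2$.

**Assumption 1 (Unitary TQFT).** The theory is defined on smooth oriented manifolds [14]. A closed 3-manifold $Y$ has a finite-dimensional Hilbert space $\mathcal H(Y)$, and a cobordism $W$ has an amplitude $Z(W)$. Gluing gives composition, disjoint union gives the tensor product, and reflection gives the adjoint. The vacuum is unique: $\dim\mathcal H(S^3)=1$.

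**Assumption 2 (Symmetry).** The theory couples without anomaly to a $\mathbb Z_N$ 2-form background $B$, and the gluing and reflection rules extend to twisted Hilbert spaces. If $B$ is trivialized on $\partial W$, the amplitude depends only on its class in $H^2(W,\partial W;\mathbb Z_N)$.

For $\alpha\in H^1(Y;\mathbb Z_N)$, let $U(\alpha)$ be the amplitude of $Y\times I$ with $B=\alpha\cup dt$. These operators form a unitary representation of $H^1(Y;\mathbb Z_N)$. For $\alpha\in H^1(W;\mathbb Z_N)$ they obey the Ward identity

$$U(\alpha|_{\rm out})\,Z(W)=Z(W)\,U(\alpha|_{\rm in}).\tag{2.1}$$

Indeed, the two sides differ by the coboundary of $\alpha|_{\partial W}$, which vanishes in $H^2(W,\partial W;\mathbb Z_N)$.

Let $L_n$ be the circle bundle over $S^2$ with Euler number $n$. Thus $L_0=S^2\times S^1$, and we choose signs so that $L_n=L(n;1)$ for $n>0$. The fiber generates $\pi_1(L_n)$. Write

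$$A_n=\mathcal H(L_n),\qquad k=\dim A_0,\qquad D=\dim\mathcal H(T^3).$$

When $N\mid n$, a unique class $\alpha\in H^1(L_n;\mathbb Z_N)$ takes the value $1$ on the fiber. We abbreviate $U=U(\alpha)$. The next two definitions are those of [1].

**Definition 1 (Center-vortex condensation).** Put one unit of flux through the 3-4 torus of $T^4$. The condensation is *weak* if $Z_{T^4}[B]/Z_{T^4}[0]\neq0$, and *strong* if this ratio equals $1$.

**Definition 2 (Monopole condensation).** For $q\ge1$ and $B=\alpha\cup dx_4$, set

$$R(q)=\frac{Z_{L(qN;1)\times S^1}[B]}{Z_{L(qN;1)\times S^1}[0]}=\frac{\operatorname{tr}_{A_{qN}}U}{\dim A_{qN}}.$$

The condensation at charge $q$ is *weak* if $R(q)\ne0$, and *strong* if $R(q)=1$.

A state $a\in A_0$ is a topological loop operator. To insert it on an oriented framed loop, we remove a tubular neighborhood and glue in $a$. Hence $k$ counts the deconfined lines, including the trivial one, and $U$ measures their charge.

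**Definition 3 (Confinement).** The symmetry is *unbroken*, and the phase is *confining*, if $U=1$ on $A_0$.

### 2.2 Exact formula for the lens-space twisted partition function

**Claim 1.** There are a set $X$ with $k$ elements, a permutation $\sigma$ of $X$, positive integers $d_x$ for $x\in X$, and $N$-th roots of unity $u_x$ for the fixed points of $\sigma$, with the following properties. Exactly one $x$ has $d_x=1$, and $\sum_xd_x\le D$. With $\ell_x=\operatorname{lcm}(d_x,N)$, we have for all $q\ge0$

$$\dim A_{qN}=\#\{x:\ d_x\mid qN\},\qquad \operatorname{tr}_{A_{qN}}U=\sum_{\sigma x=x,\ d_x\mid qN}u_x^{\,qN/\ell_x}.\tag{2.2}$$

*Derivation of Claim 1.* Circle bundles over a 3-ball with two holes make $A=\bigoplus_{n\in\mathbb Z}A_n$ a commutative graded algebra with unit $1=Z(D^3\times S^1)$. For each $a\in A_n$ there is $a^*\in A_{-n}$ such that multiplication by $a^*$ is adjoint to multiplication by $a$. Moreover, $U$ is an algebra automorphism of $\bigoplus_qA_{qN}$. Appendix A proves these facts.

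*Step 1: decomposition into sectors.* The algebra $A_0$ acts faithfully on itself, is commutative, and is closed under adjoints. It is therefore the algebra of functions on a set $X$ with $k$ elements. Let $p_x=p_x^*$ be its minimal idempotents, and let $a(x)$ be the value of $a\in A_0$ at $x$.

Take $0\ne a\in p_xA_n$. Then $a^*a=c\,p_x$ for some number $c$, and $c\ne0$ because $\langle1|a^*a\rangle=\langle a|a\rangle$. So every nonzero homogeneous element of $p_xA$ is invertible in $p_xA$. Any $b\in p_xA_n$ equals $c^{-1}(ba^*)a$, which is a multiple of $a$. Consequently $\dim p_xA_n\le1$, and the degrees with $p_xA_n\neq0$ form a subgroup $d_x\mathbb Z$ with $d_x\ge0$. We call $d_x$ the *period* of $x$.

*Step 2: the periods are positive.* Let $e_1,e_2,e_3$ be the lattice basis of $T^3=\mathbb R^3/\mathbb Z^3$. The group $SL(3,\mathbb Z)$ acts unitarily on $\mathcal H(T^3)$. Let $\tau$ be the shear $e_1\mapsto e_1+e_2$ that fixes $e_2$ and $e_3$.

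For a primitive vector $\nu$, define $O_\nu(a)$ by inserting $a\in A_0$ in $T^3\times I$ on a straight loop of direction $\nu$, with constant framing. This is a $*$-representation of $A_0$, and $\gamma O_\nu(a)\gamma^{-1}=O_{\gamma\nu}(a)$ for $\gamma\in SL(3,\mathbb Z)$. Let $V=D^2\times T^2$, with $e_1$ contractible, and set

$$v_x=O_{e_2}(p_x)\,Z(V).$$

Gluing two copies of $V$ by $\tau^n$ gives $L_{\pm n}\times S^1$ with fiber $e_2$. Inserting $p_x$ on a fiber computes the trace of multiplication by $p_x$. Hence

$$\langle v_y|\tau^n|v_x\rangle=\delta_{xy}\dim p_xA_n=\begin{cases}\delta_{xy}& n\in d_x\mathbb Z,\\0&\text{otherwise.}\end{cases}\tag{2.3}$$

If $d_x=0$, the vectors $\tau^nv_x$ would form an infinite orthonormal set. So $d_x\ge1$. The vectors $\tau^iv_x$ with $x\in X$ and $0\le i<d_x$ are orthonormal, which gives $\sum_xd_x\le D$. Since $\dim A_1=1$, exactly one period equals $1$.

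*Step 3: the trace.* The automorphism $U$ permutes the idempotents, say $Up_x=p_{\sigma x}$. A sector with $\sigma x\ne x$ contributes nothing to the trace.

If $\sigma x=x$, choose $0\ne s\in p_xA_{\ell_x}$. Then $Us=u_xs$, and $u_x^N=1$ because $U^N=1$. When $d_x\mid qN$, the line $p_xA_{qN}$ is spanned by $s^{qN/\ell_x}$. Summing over $x$ gives (2.2). $\square$

Physically, $X$ is the set of vacua of the circle-reduced theory. The period $d_x$ is the least Kaluza–Klein flux that a point operator can create in the vacuum $x$. It plays the role of the order of the vison in a (2+1)d phase with $U(1)$ symmetry [15].

### 2.3 Reduction to $N$-primary periods

Only $N$-primary periods contribute to (2.2) at $q=N^j$. Our goal here is to show that if $\sigma$ has a fixed point, it has one with such a period. We begin with the action of the shear.

**Lemma 1.** On $\mathcal H(T^3)$ we have $\tau^{d_x}O_{e_2}(p_x)=O_{e_2}(p_x)$.

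*Proof.* By (2.3), the unit vectors $v_x$ and $\tau^{d_x}v_x$ have overlap $1$, so they are equal.

Let $\Pi$ be the pair of pants. The cobordism $\Pi\times T^2$ defines a product $\circ$ on $\mathcal H(T^3)$ with unit $Z(V)$. Choose $\varphi:\Pi\to\mathbb R/\mathbb Z$ equal to $x_1$ on the first input circle and on the output circle, and equal to $0$ on the second input circle. The diffeomorphism $x_2\mapsto x_2+\varphi$ gives $\tau(w\circ w')=(\tau w)\circ w'$. Sliding the loop from the output to the first input gives the same identity for $O_{e_2}(a)$. Therefore

$$\tau^{d_x}O_{e_2}(p_x)w=(\tau^{d_x}v_x)\circ w=v_x\circ w=O_{e_2}(p_x)w.\qquad\square$$

We next keep track of framings, since the theory may contain emergent fermions. A loop has two framings up to homotopy. Changing the framing replaces $a$ by $ga$, where $g$ is the Gluck twist of $S^2\times S^1$; see [11]. It rotates $S^2$ once as one goes around $S^1$, and $g^2=1$. It extends over the product cobordism and preserves $\alpha$, so it is an automorphism of $A_0$ that commutes with $U$.

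Equip a 4-manifold with an auxiliary spin structure. Call a framed loop *periodic* if its tangent vector and normal frame lift to a closed loop in the spin bundle. Exactly one of the two framings is periodic. We use three elementary facts.

- Homotopic links in a 4-manifold are isotopic. So insertions on periodic loops depend only on the free homotopy classes of the loops.
- On a circle bundle with the spin structure pulled back from the base, a fiber with its $U(1)$-invariant framing is periodic.
- A loop that bounds a disc, with the framing induced by the disc, is not periodic.

Let $x_0$ be the vacuum with period $1$. Inserting $a$ on a fiber of $S^3\times I$ multiplies the amplitude by $a(x_0)$. Any contractible periodic loop can be moved into a small ball, so it gives the same factor. A contractible loop with the other framing gives $(ga)(x_0)=a(x_1)$, which defines a vacuum $x_1$. Possibly $x_1=x_0$.

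**Lemma 2.** The period $d_{x_1}$ divides $2$. If $\sigma x_0=x_0$, the symmetry is unbroken.

*Proof.* For $n=0,2$, let $\kappa_n\in A_n$ be the amplitude of the disc bundle over $S^2$ with boundary $L_n$. The fiber of $L_n$ bounds a disc that induces its framing. So $a\kappa_n=a(x_1)\kappa_n$, that is, $\kappa_n\in p_{x_1}A_n$.

Both disc bundles have double $S^2\times S^2$, so $\|\kappa_2\|=\|\kappa_0\|$. Also $\langle1|\kappa_0\rangle=Z(S^4)=\|Z(D^4)\|^2$. This is nonzero, since $Z(D^4)=0$ would contradict $Z(S^3\times S^1)=1$. Thus $\kappa_2\neq0$, and $d_{x_1}\mid2$.

If $\sigma$ fixes $x_0$, it fixes $x_1$, because $g$ commutes with $U$. Then $U\kappa_0=\kappa_0$. This says that a symmetry defect on the central sphere of $S^2\times D^2$ can be erased (compare [16]). The operator $U$ on $A_0$ is itself a defect on a sphere in $S^2\times S^1\times I$, and that sphere has neighborhood $S^2\times D^2$. Hence $U=1$ on $A_0$. $\square$

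The next lemma is a topological version of the Adams operations on characters.

**Lemma 3.** There are maps $x\mapsto x^j$ of $X$, for $j\in\mathbb Z$, such that:

1. $(x^i)^j=x^{ij}$;
2. $x^j=x_0$ whenever $d_x\mid j$;
3. if $\sigma x=x$ and $\gcd(j,N)=1$, then $\sigma(x^j)=x^j$.

*Proof.* Give $D^3\times S^1$ the spin structure pulled back from $D^3$. Let $\psi^j(a)\in A_0$ be its amplitude with $a$ inserted on a periodic loop of winding number $j$.

Both $\psi^j(ab)$ and $\psi^j(a)\psi^j(b)$ are given by two periodic loops of winding number $j$ carrying $a$ and $b$. Also $\psi^j(1)=1$. So $\psi^j$ is an algebra homomorphism, and we can define $x^j$ by $\psi^j(a)(x)=a(x^j)$.

Inserting $\psi^j(a)$ on a periodic loop $C$ amounts to inserting $a$ on a periodic loop homotopic to $C^j$. This gives $\psi^i\psi^j=\psi^{ij}$, and hence (1).

In $L_j\times I$ the $j$-th power of the fiber is contractible. So $\psi^j(a)$ acts on $A_j$ as the number $a(x_0)$. If $d_x\mid j$, evaluating on a nonzero element of $p_xA_j$ gives (2).

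Finally, (2.1) applied to the complement of the loop gives $U\psi^j=\psi^jU^j$. If $\sigma x=x$, then $(U^ja)(x^j)=(U\psi^ja)(x)=a(x^j)$ for all $a$. So $\sigma^j$ fixes $x^j$. Since $\sigma^N=1$, this proves (3). $\square$

**Lemma 4.** If $\sigma$ has a fixed point, it has one whose period is $N$-primary.

*Proof.* Let $\sigma x=x$. Write $d_x=nr$ with $n$ being $N$-primary and $r$ coprime to $N$. By Lemma 3, $y=x^r$ is fixed. We show that $d_y$ is $N$-primary.

Let $M$ be the least common multiple of all periods. Write $M=M'M''$ with $M'$ being $N$-primary and $M''$ coprime to $N$. Lemma 1 gives $\tau^M=1$ on $\mathcal H(T^3)$. By Mennicke's theorem [17], the normal closure in $SL(3,\mathbb Z)$ of the $M$-th power of an elementary matrix is the kernel of reduction modulo $M$. So matrices that agree modulo $M$ act identically on $\mathcal H(T^3)$.

Set $\lambda=M''$ if $N$ is even and $\lambda=2M''$ if $N$ is odd. In both cases $\lambda$ is coprime to $n$. Choose $\mu$ with $n\mid\mu$ and $\mu=1+c\lambda$ for an integer $c$. Define $\gamma\in SL(3,\mathbb Z)$ by

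$$\gamma e_1=e_1+ce_2,\qquad \gamma e_2=\nu:=\lambda e_1+\mu e_2,\qquad\gamma e_3=e_3 .$$

The shear $\tau_\nu=\gamma\tau\gamma^{-1}$ acts as $w\mapsto w+\det(w,\nu)\,\nu$, where the determinant uses the first two components. The same formula with $e_2$ in place of $\nu$ gives $\tau$.

Put $m=NM'$. Modulo $M'$, both $\tau_\nu^m$ and $\tau^m$ are the identity. Modulo $M''$ they agree, because $\nu\equiv e_2$. Hence

$$\tau_\nu^m=\tau^m\quad\text{on }\mathcal H(T^3).\tag{2.4}$$

Give $V$ the spin structure in which the constant framings along $e_2$ and $e_3$ are periodic. The constant framing along $e_1$ is induced by a disc, so it is not periodic. The constant framing along $\nu$ is therefore periodic exactly when $\lambda$ is even. Inside $V$, the loop $\nu$ is homotopic to $\mu e_2$. Since $d_x\mid r\mu$, Lemma 3 gives $y^\mu=x^{r\mu}=x_0$. Thus

$$O_\nu(a)\,v_y=(g^\lambda a)(y^\mu)\,v_y=a(x')\,v_y,$$

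where $x'=x_0$ for even $\lambda$ and $x'=x_1$ for odd $\lambda$.

Odd $\lambda$ occurs only for even $N$, so $d_{x'}\mid m$ in both cases, by Lemma 2. Conjugating Lemma 1 by $\gamma$ gives $\tau_\nu^mO_\nu(p_{x'})=O_\nu(p_{x'})$. Since $O_\nu(p_{x'})v_y=v_y$, we obtain $\tau_\nu^mv_y=v_y$. Now (2.4) and (2.3) give $d_y\mid m$, and $m$ is $N$-primary. $\square$

### 2.4 Relation between the center-vortex and monopole criteria

Let $X_N\subset X$ be the set of vacua with $N$-primary period, and let $F\subset X_N$ be those fixed by $\sigma$. The set $X_N$ contains $x_0$.

**Claim 2.** For every integer $j\ge\max(1,\log_2D)$,

$$R(N^j)=\rho:=\frac{|F|}{|X_N|}\in[0,1].$$

Moreover:

- **(a)** weak center-vortex condensation $\iff\rho>0\iff R(q)\neq0$ for some $q$;
- **(b)** unbroken symmetry $\iff\rho=1\iff R(q)=1$ for some $q$;
- **(c)** strong center-vortex condensation $\implies\rho=1$.

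*Derivation of Claim 2.* Take $q=N^j$. If $d_x\mid qN$, then $x\in X_N$. Conversely, let $x\in X_N$. Since $d_x\le D$, each prime occurs in $d_x$ with exponent at most $\log_2D$, so $\ell_x\mid N^j$. The exponent $qN/\ell_x$ in (2.2) is then a multiple of $N$. Every $x\in F$ contributes $1$, and $R(N^j)=\rho$.

(a) We start with the solid-torus argument of [1]. Let $w$ be the state prepared by $V$ with one unit of flux through $T^2$. The twisted $T^4$ contains this piece, so $w=0$ implies $Z_{T^4}[B]=0$. If $w\neq0$, the twisted Hilbert space on $T^3$ is nonzero, and its dimension is $Z_{T^4}[B]$. Furthermore,

$$\|w\|^2=Z_{S^2\times T^2}[B]=\operatorname{tr}_{A_0}U=\#\{x:\sigma x=x\}.$$

So weak vortex condensation holds exactly when $\sigma$ has a fixed point. By Lemma 4 this is equivalent to $\rho>0$. If $R(q)\ne0$ for some $q$, then (2.2) supplies a fixed point.

(b) Unbroken symmetry means that $\sigma$ is the identity, which gives $\rho=1$. If $R(q)=1$ for some $q$, the unitary $U$ is the identity on $A_{qN}$. It then preserves the nonzero subspace $p_{x_0}A_{qN}$, so $\sigma x_0=x_0$. By Lemma 2 the symmetry is unbroken.

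(c) Strong vortex condensation says that $U(dx_3)$ has trace $D$ on $\mathcal H(T^3)$, so it is the identity. By $SL(3,\mathbb Z)$ covariance, so is $U(dx_2)$. The Ward identity gives $U(dx_2)v_x=v_{\sigma x}$. The $v_x$ are orthonormal, so $\sigma$ is the identity. $\square$

### 2.5 Sharp bound on the condensed magnetic charge

**Claim 3.** If weak center-vortex condensation occurs, then $R(q)\neq0$ for some $N$-primary $q\le D$. If the symmetry is unbroken, then

$$R(q)\ne0\quad\text{for some $N$-primary }q\le k.\tag{2.5}$$

For every $N$-primary $p$, there is a confining phase with $k=p$ and $R(q)=0$ for all $1\le q<p$.

*Derivation of Claim 3.* By Claim 2, $F$ is nonempty under either hypothesis. Put $K=|F|$ and $\epsilon_x=\ell_x/N\le d_x$. For $q\in\mathbb Z$ define

$$f(q)=\sum_{x\in F,\ \epsilon_x\mid q}u_x^{\,q/\epsilon_x}=\sum_{x\in F}\frac1{\epsilon_x}\sum_{\zeta^{\epsilon_x}=u_x}\zeta^q=\sum_\zeta c_\zeta\,\zeta^q .$$

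The middle equality holds because the inner sum vanishes unless $\epsilon_x\mid q$. The $\zeta$ are roots of unity, and the weights $c_\zeta\ge0$ sum to $K$. Let $\epsilon=\min_{x\in F}\epsilon_x$. Then $c_{\zeta_0}\ge1/\epsilon$ for some $\zeta_0$.

Set $m=K\epsilon$, and suppose that $f(1)=\dots=f(m)=0$. Since $f(-q)=\overline{f(q)}$, we obtain

$$(m+1)K=\sum_\zeta c_\zeta\left|\sum_{i=0}^m(\zeta/\zeta_0)^i\right|^2\ge\frac{(m+1)^2}{\epsilon}.$$

This says $m\ge m+1$, a contradiction. So $f(q')\neq0$ for some $1\le q'\le K\epsilon$.

Write $q'=qr$ with $q$ being $N$-primary and $r$ coprime to $N$. For $x\in F$, the integer $\epsilon_x$ is $N$-primary, so it divides $q'$ exactly when it divides $q$. Hence $f(q')$ is the image of $f(q)$ under the Galois automorphism $e^{2\pi i/N}\mapsto e^{2\pi ir/N}$. Thus $f(q)\ne0$.

Because $q$ is $N$-primary, only vacua in $F$ contribute to the trace in (2.2). That trace is therefore $f(q)$, and

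$$R(q)\neq0\quad\text{with}\quad q\le K\epsilon\le\sum_{x\in F}\epsilon_x\le D.$$

If the symmetry is unbroken, then $x_0\in F$ and $\epsilon=1$, so $q\le K\le k$. The extremal phases are given in Sec. 3.1. $\square$

Equivalently, a confining phase in which no monopole of charge below $m$ condenses has at least $m$ deconfined lines. If $k$ is smaller than every prime factor of $N$, the minimal charge $q=1$ must condense in the weak sense.

## 3 Finite gauge theories with symmetry fractionalization

### 3.1 BF theory and sharpness of the bound

We use the model of [1, Sec. 3.2]. It is $\mathbb Z_p$ gauge theory, with gauge field $\mathsf a$ and weight

$$\exp\Big(\frac{2\pi i}{p}\int\mathsf a\cup\beta B\Big),$$

where $\beta$ is the integral Bockstein map. The states on $L_{qN}$ are labeled by holonomies $h\in\mathbb Z_p$ with $qNh=0$. The class $\beta B$ is dual to $q$ times the fiber, so $U$ acts by $e^{2\pi iqh/p}$. Taking $q=0$ shows that $k=p$ and that the symmetry is unbroken.

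Averaging over the allowed $h$ gives $R(q)=1$ if $\gcd(qN,p)\mid q$, and $R(q)=0$ otherwise. When $p$ is $N$-primary, every prime factor of $p$ divides $N$, and the condition reduces to $p\mid q$. The least condensing charge is therefore exactly $q=p=k$. This completes the derivation of Claim 3. Here the twisted Hilbert space on $T^3$ has dimension $p^3$.

The example also shows that no bound depending only on $N$ exists. In the June 2026 version of [1], the derivation of the strong equivalence takes $q=\gcd(\exp G,N)$, where $\exp G$ is the exponent of the emergent gauge group. For $G=\mathbb Z_4$ and $N=2$ this gives $q=2$, where $R(2)=0$. The existence statement of [1] is unaffected, and Claim 2 supplies a valid charge.

The bound (2.5) does not extend to the strong criterion. The nontrivial $\mathbb Z_2^{[1]}$ symmetry-protected phase of $SU(2)$ Yang–Mills theory has $k=1$ and $R(1)=-1$ [10]. In (2.2) it has $u_{x_0}=-1$, so $R(q)=(-1)^q$.

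### 3.2 A fractionalization that lens spaces do not detect

A footnote in [1] expects lens-space partition functions, with all $q$ and all backgrounds, to detect the magnetic couplings $\int B\cup\eta(\mathsf a)$ completely. This can fail for a non-Abelian gauge group.

Take $N=2$ and the quaternion gauge group $Q_8$. Choose a nonzero homomorphism $\chi:Q_8\to\mathbb Z_2$, and use the weight $(-1)^{\int B\cup\chi(\mathsf a)^2}$. Recall that $\chi^2=0$ exactly when $\chi$ lifts to $\mathbb Z_4$.

On a manifold with Abelian fundamental group, the holonomies lie in a $\mathbb Z_4$ subgroup of $Q_8$. On that subgroup $\chi$ lifts to $\mathbb Z_4$, so $\chi(\mathsf a)^2=0$. Hence $Z[B]=Z[0]$ for every $B$, on $T^4$ and on every lens space times a circle.

The coupling is nevertheless nontrivial. The abelianization of $Q_8$ is $\mathbb Z_2^2$, so $\chi$ does not lift on $Q_8$, and $\chi^2\neq0$. Let $Y=S^3/Q_8$. The classifying space $BQ_8$ is obtained from $Y$ by attaching cells of dimension at least four. So $\chi(\mathsf a)^2\ne0$ for the tautological flat connection on $Y$. By Poincaré duality, some $\alpha\in H^1(Y;\mathbb Z_2)$ has $\int_Y\alpha\cup\chi(\mathsf a)^2=1$. Then $U(\alpha)=-1$ on this state, and $Z_{Y\times S^1}[\alpha\cup dx_4]\neq Z_{Y\times S^1}[0]$.

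## 4 Summary and Discussion

**Summary:** The lens-space twisted partition function is determined, for all $q$, by the finite data $(X,\sigma,d_x,u_x)$ of the circle reduction. For any $j\ge\max(1,\log_2D)$ we obtained

$$\begin{aligned}\text{strong vortex condensation}&\Rightarrow\big[\text{unbroken }\mathbb Z_N^{[1]}\iff R(N^j)=1\big]\\&\Rightarrow\big[\text{weak vortex condensation}\iff R(N^j)>0\big].\end{aligned}$$

In a confining phase, some $N$-primary charge $q\le k$ condenses in the weak sense, and $\mathbb Z_k$ BF theory saturates this bound when $k$ is $N$-primary.

**Scope:** The results concern oriented theories, with emergent fermions allowed, and a non-anomalous symmetry. We have not treated theories that require a spin structure. As in [1], the TQFT description of the gapped phase is an assumption.

**Future outlooks:** When vortices condense weakly but the symmetry is broken, our bound is $q\le D$. We do not know whether $q\le k$ holds there as well. It would also be useful to find a small family of 3-manifolds that detects every fractionalization class; Sec. 3.2 shows that it must include non-Abelian fundamental groups.

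## Appendix A Technical details on the algebra of circle bundles

Let $\Omega$ be $S^3$ with finitely many open balls removed, and declare each boundary sphere incoming or outgoing. Principal $U(1)$-bundles over $\Omega$ are classified by $H^2(\Omega;\mathbb Z)$. Equivalently, they are classified by the Euler numbers on the boundary spheres, whose incoming and outgoing totals must agree.

Identify each boundary component of the total space with the corresponding $L_n$ by an orientation-preserving $U(1)$-equivariant diffeomorphism. Any two choices are isotopic, because $\mathrm{Diff}^+(S^2)$ [18] and $\mathrm{Map}(S^2,U(1))$ are connected. Any permutation of the balls is realized by an orientation-preserving diffeomorphism of $S^3$, which lifts to the bundles when the Euler numbers match. The amplitude therefore depends only on the incoming and outgoing Euler numbers. Gluing two such cobordisms along one boundary component gives another one, and reflection exchanges inputs and outputs.

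**Product.** The cobordism with inputs $m,n$ and output $m+n$ defines $A_m\otimes A_n\to A_{m+n}$. By the preceding paragraph, this product is commutative and associative, with unit $Z(D^3\times S^1)$.

**Adjoint.** The bilinear form $(b,c)\mapsto\langle1|bc\rangle$ on $A_{-n}\times A_n$ is the amplitude of a bent cylinder, so it is nondegenerate. For $a\in A_n$, define $a^*\in A_{-n}$ by $\langle1|a^*c\rangle=\langle a|c\rangle$ for all $c\in A_n$.

The adjoint of multiplication by $a$ on $A_m$ is the reflected product cobordism, with its $L_n$ output contracted against $\langle a|$. Replace $\langle a|$ by the bent cylinder with input $a^*$. The result has inputs $-n,\ m+n$ and output $m$, so it is multiplication by $a^*$. The same argument over the base $T^2\times I$ gives $O_\nu(a)^\dagger=O_\nu(a^*)$.

**Symmetry.** If all Euler numbers are multiples of $N$, the Euler class vanishes modulo $N$. The Gysin sequence then gives a class in $H^1(\,\cdot\,;\mathbb Z_N)$ of the total space that takes the value $1$ on the fiber. Applying (2.1) to this class gives $U(ab)=(Ua)(Ub)$ and $U1=1$.
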